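\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\lp}{\left(}
\newcommand{\rp}{\right)}
\newcommand{\defeq}{\coloneqq}
\newcommand{\epsi}{\varepsilon}
\newcommand{\intpart}[1]{\left\lfloor#1\right\rfloor}

\title{A proof of Pohst's inequality by a single integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For real numbers with $0<|y_1|<\cdots<|y_n|$, Pohst's inequality is the sharp bound
\[
\prod_{1\leq i<j\leq n}\lp 1-\frac{y_i}{y_j}\rp\leq 2^{\intpart{n/2}},
\]
established for all $n$ by Battistoni and Molteni and by Raposo. We derive it in a few lines, without
induction, by integrating the inequality $N(N-1)\geq 0$ for a suitable integer-valued function $N$. The
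same computation gives Raposo's refinement in terms of the signs of the $y_i$.
\end{abstract}

\maketitle

\section{Introduction}
Given $n\geq 2$ real numbers with
\begin{equation}\label{eq:order}
0<|y_1|<|y_2|<\cdots<|y_n|,
\end{equation}
put
\[
P_n(y_1,\ldots,y_n)\defeq\prod_{1\leq i<j\leq n}\lp 1-\frac{y_i}{y_j}\rp,
\]
and write $P_n$ for the supremum of this product subject to~\eqref{eq:order}.

This note gives a short computation of $P_n$. The constant matters in number theory because the
discriminant of a unit with real conjugates $y_1,\ldots,y_n$ equals
$P_n(y_1,\ldots,y_n)^2\prod_{k}|y_k|^{2(k-1)}$, and for a well chosen unit the geometry of numbers
controls the last product by the regulator. If $K$ is a totally real field of degree $n$ which is
primitive (its only subfields are $\mathbb{Q}$ and $K$), with discriminant $d_K$ and regulator $R_K$,
the outcome is
\begin{equation}\label{eq:field}
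\log|d_K|\leq\sqrt{\gamma_{n-1}\,\frac{n^3-n}{3}}\,(\sqrt{n}R_K)^{1/(n-1)}+2\log P_n,
\end{equation}
with $\gamma_{n-1}$ the Hermite constant; see \cite[Sec.~2]{ADF} and \cite[Sec.~1]{BM}.

The first bound, $P_n\leq n^{n/2}$, goes back to Remak~\cite{Remak}. Pohst~\cite{Pohst} obtained
$P_n\leq 2^{\intpart{n/2}}$ for $n\leq 11$, and an argument of Bertin~\cite{Bertin} for general $n$ turned
out to be incomplete. Battistoni and Molteni~\cite{BM} and, independently, Raposo~\cite{Raposo1} settled
all $n$, and Raposo~\cite{Raposo2} then lowered the exponent to $\min(p,m)$, where $p$ and $m$ count the
positive and the negative $y_i$. These proofs group the factors into small blocks by recursive algorithms
which depend on the pattern of signs. The simplest earlier proof that we know is due to
Kominers~\cite{Kominers}. It is an induction on $n$: the product is extended to a compact cube, a convexity
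argument excludes interior maxima, and two separate reductions deal with the two kinds of boundary faces.

As in~\cite{BM}, the result can also be expressed through the ratios
\begin{equation}\label{eq:ratios}
x_i\defeq\frac{y_i}{y_{i+1}},\qquad i=1,\ldots,n-1.
\end{equation}
One has $P_n(y_1,\ldots,y_n)=Q_{n-1}(x_1,\ldots,x_{n-1})$, where
\[
Q_n(x_1,\ldots,x_n)\defeq\prod_{1\leq i\leq j\leq n}(1-x_ix_{i+1}\cdots x_j).
\]
Let $M_n$ be the maximum of $Q_n$ on $D_n\defeq[-1,1]^n$. The statement to be proved is the main theorem
of~\cite{BM}.

\begin{theorem}\label{th:main}
For all $n\geq 2$ one has $P_n=M_{n-1}=2^{\intpart{n/2}}$.
\end{theorem}

Inserting this value in~\eqref{eq:field} recovers the arithmetic application.

\begin{corollary}
Every primitive totally real field $K$ of degree $n\geq 2$ satisfies
\[
\log|d_K|\leq\sqrt{\gamma_{n-1}\,\frac{n^3-n}{3}}\,(\sqrt{n}R_K)^{1/(n-1)}+\intpart{\frac n2}\log 4.
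\]
\end{corollary}

Our proof writes $\log(1+|y_i/y_j|)$ as the measure of the intersection of two sets, and then uses the
fact that the product of two consecutive integers is never negative. One computation covers every $n$ and
every pattern of signs. It needs no induction, no grouping of factors and no study of where the maximum
lies.

The ingredients have classical sources. Integrating $N(N-1)\geq 0$, for $N$ an integer combination of
indicator functions, is the standard proof of the hypermetric inequalities of Deza and Kelly;
see~\cite{DezaLaurent}. Representing a convex decreasing kernel by overlaps of intervals is the idea of the
usual proof of P\'olya's criterion~\cite{Polya}, and Lemma~\ref{lem:integral} is such a representation of
$\log(1+e^{-u})$, in multiplicative coordinates. The convexity of this same function is what Kominers uses,
and the view of the $y_i$ as signed charges is a heuristic of Raposo~\cite{Raposo2}. What appears to be new
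is the observation that Pohst's inequality reduces to a hypermetric inequality.

\section{A basic integral}
On the quadrant $s,t>0$ consider the positive measure
\[
d\mu\defeq\frac{ds\,dt}{(s+t)^2},
\]
and for $a>0$ let $\chi_a$ be the indicator function of the set $\{(s,t)\colon 0<s<a<t\}$.

\begin{lemma}\label{lem:integral}
If $0<a\leq b$, then
\[
\int\chi_a\chi_b\,d\mu=\log\lp 1+\frac ab\rp.
\]
In particular, taking $b=a$, we have $\int\chi_a\,d\mu=\log 2$.
\end{lemma}

\begin{proof}
The product $\chi_a\chi_b$ is the indicator function of $(0,a)\times(b,\infty)$, and
\[
\int_0^a\!\int_b^\infty\frac{dt\,ds}{(s+t)^2}=\int_0^a\frac{ds}{s+b}=\log\lp 1+\frac ab\rp.\qedhere
\]
\end{proof}

\section{The proof}
We prove the upper bound directly in the refined form of~\cite{Raposo2}.

\begin{theorem}\label{th:signs}
Let $y_1,\ldots,y_n$ be real numbers with $0<|y_1|\leq\cdots\leq|y_n|$, of which $p$ are positive and $m$
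are negative. Then
\[
P_n(y_1,\ldots,y_n)\leq 2^{\min(p,m)}\leq 2^{\intpart{n/2}}.
\]
\end{theorem}

\begin{proof}
Changing all the signs does not alter the product, so we may assume $m\leq p$. Write $y_i=\epsi_ia_i$ with
$\epsi_i=\pm1$ and $a_i>0$. Since $0\leq 1-r\leq(1+r)^{-1}$ for $r\in[0,1]$, for $i<j$ we have
\begin{equation}\label{eq:factor}
0\leq 1-\frac{y_i}{y_j}\leq\lp 1+\frac{a_i}{a_j}\rp^{-\epsi_i\epsi_j},
\end{equation}
the upper bound being an equality when $\epsi_i\neq\epsi_j$. The function
$N\defeq\sum_i\epsi_i\chi_{a_i}$ takes only integer values, and $\chi_{a_i}^2=\chi_{a_i}$, so
\begin{equation}\label{eq:integer}
0\leq\frac{N(N-1)}{2}=\sum_i\frac{1-\epsi_i}{2}\,\chi_{a_i}+\sum_{i<j}\epsi_i\epsi_j\,\chi_{a_i}\chi_{a_j}.
\end{equation}
Integrating~\eqref{eq:integer} by means of Lemma~\ref{lem:integral}, we get
\[
0\leq m\log 2+\sum_{i<j}\epsi_i\epsi_j\log\lp 1+\frac{a_i}{a_j}\rp.
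\]
Together with~\eqref{eq:factor}, this gives
\[
P_n(y_1,\ldots,y_n)\leq\prod_{i<j}\lp 1+\frac{a_i}{a_j}\rp^{-\epsi_i\epsi_j}\leq 2^m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The map~\eqref{eq:ratios} sends the tuples satisfying~\eqref{eq:order} onto the set where $0<|x_i|<1$ for
all $i$. This set is dense in $D_{n-1}$ and $Q_{n-1}$ is continuous, so $M_{n-1}=P_n$, which is at most
$2^{\intpart{n/2}}$ by Theorem~\ref{th:signs}. At the point $(-1,0,-1,0,\ldots)$ of $D_{n-1}$ there are
$\intpart{n/2}$ coordinates equal to $-1$, and every product of two or more consecutive coordinates
vanishes. Hence $Q_{n-1}$ takes the value $2^{\intpart{n/2}}$ there.
\end{proof}

The argument also yields the list of all maximum points, which is stated without proof in~\cite{BM}: they
are the points of $D_{n-1}$ having $\intpart{n/2}$ pairwise non-adjacent coordinates equal to $-1$ and all
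the others equal to $0$. Such points give the value $2^{\intpart{n/2}}$, as above. Conversely, given a
maximum point $x$, cut $\{1,\ldots,n\}$ between $i$ and $i+1$ whenever $x_i=0$. Then $Q_{n-1}(x)$ splits
into one factor for each block. A block of size $k$ contributes a value $P_k(y_1,\ldots,y_k)$ as in
Theorem~\ref{th:signs} (equal to $1$ if $k=1$), hence at most $2^{\intpart{k/2}}$. So every block attains
this bound, and at most one block has odd size. The upper bound in~\eqref{eq:factor} is strict when
$\epsi_i=\epsi_j$, so no block contains two equal signs. Thus $k\leq 2$, and for a block $\{i,i+1\}$ the
equality $1-x_i=2$ forces $x_i=-1$, as claimed.

We close with an example showing what the integral measures. Take $n=3$ with signs $(+,-,+)$, and put
$u=a_1/a_2$ and $v=a_2/a_3$. Up to a null set, $N=-1$ on the rectangle $R=(a_1,a_2)\times(a_2,a_3)$ and
$N\in\{0,1\}$ elsewhere. The integral of $N(N-1)/2$ is therefore $\mu(R)$, and the whole proof reads
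\[
P_3(y_1,y_2,y_3)=(1+u)(1+v)(1-uv)\leq\frac{(1+u)(1+v)}{1+uv}=2e^{-\mu(R)}\leq 2.
\]

\end{document}
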